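\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\tK}{\widetilde K}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde G}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\OO}{O}
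\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\title[O'Grady's sixfolds as moduli spaces]{O'Grady's sixfolds as moduli spaces, via the ideal sheaf of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Grossi's criterion for a manifold of $\OG_6$ type to be birational to a moduli space of sheaves on an abelian surface, and of its version for finite groups of birational transformations. The known proof depends on the Mongardi--Rapagnetta computation of the monodromy group. We replace that computation by a short argument in which the only sheaf whose Fourier--Mukai transform must be shown to be stable is the ideal sheaf of a point.
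\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the irreducible holomorphic symplectic sixfolds that are deformation equivalent to the example of O'Grady \cite{OG}, called manifolds of $\OG_6$ type. Let $A$ be an abelian surface, $v=2w$ a Mukai vector with $w^2=2$, and $\theta$ a $v$-generic polarization. The Albanese fibre of the moduli space of semistable sheaves with vector $v$ has a resolution $\tK_v(A,\theta)$ of this type \cite{LS,PR13}. Extending work of Mongardi--Wandel \cite{MW15}, Grossi \cite{Gr} characterized the manifolds birational to some $\tK_v(A,\theta)$, and the finite groups of birational transformations that come from $A$. Felisetti--Giovenzana--Grossi \cite{FGG} later treated O'Grady's tenfolds.

Grossi's hypothesis easily produces a Hodge isometry between $H^2(X,\Z)$ and $H^2(\tK_v(A,\theta),\Z)$. The difficulty is to get a birational map from it. For this she quotes the main theorem of Mongardi--Rapagnetta \cite{MR}, which rests on the maximality of the monodromy group; we know of no proof that avoids it. The proof in \cite{MR} requires a separate study of the monodromy of abelian surfaces in projective families, two theorems of Yoshioka \cite[\S3]{Yo} on isomorphisms of moduli spaces given by Fourier--Mukai transforms, and the computation of their effect on cohomology.

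We prove Grossi's theorems, including the monodromy statement, without using results of \cite{Gr} or \cite{MR}. Like those papers, we assume the general Torelli theorem and the basic description of the spaces $\tK_v(A,\theta)$, in particular their deformation equivalence. The simplification comes from three observations.
\begin{itemize}
\item Any two divisors on a manifold of $\OG_6$ type meet. So the action of an autoequivalence on $H^2$ can be read near the exceptional divisor, and stability has to be checked only for sheaves with vector $w$.
\item On the square of an elliptic curve, an explicit autoequivalence fixes the ideal sheaf of a point. It is the only one needed for the monodromy.
\item On $\C^2/\Z[i]^2$, the symplectic transvections of the polarizations in any one chamber generate $\SL_4(\Z)$.
\end{itemize}
The general plan of combining deformations of the surface, derived equivalences and reflections is that of \cite{MR}, and goes back to Markman \cite{Ma08}. The first observation gives an analogue for sixfolds of the stratum preserving maps of Meachan--Zhang \cite[\S2]{MZ}, which are also used in \cite{FGG}.

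\subsection{Contents of the paper}
Section~\ref{sec:prelim} fixes the notation and states the results we assume. Section~\ref{sec:mon} develops the three observations and deduces the monodromy group. In Section~\ref{sec:induced} we recall Grossi's lattice conditions (Definition~\ref{def:num}) and prove the main theorem, \cite[Theorem~1.1]{Gr}.

\begin{theorem}\label{thm:main}
A manifold $X$ of $\OG_6$ type is birational to $\tK_v(A,\theta)$, for some abelian surface $A$, Mukai vector $v=2w$ with $w^2=2$ and $v$-generic polarization $\theta$, if and only if $X$ is a numerical moduli space.
\end{theorem}

The proof is in Section~\ref{sec:proofmain}. We then turn to the equivariant version, \cite[Theorem~1.2]{Gr}.

\begin{theorem}\label{thm:equiv}
Let $X$ be of $\OG_6$ type and let $G\subset\Bir(X)$ be a finite, numerically induced group, with image $\overline G$ in $\OO(H^2(X,\Z))$. Then $G$ is induced. More precisely, there are an abelian surface $A$, a finite group $\tG\subset\Aut(A,0)$ with $\tG/\{\pm1\}=\overline G$, a $\tG$-invariant Mukai vector $v$, a $v$-generic polarization $\theta$ and a birational map $f\colon X\dashrightarrow\tK_v(A,\theta)$ with the following properties.
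\begin{enumerate}
\item Push-forward of sheaves defines a birational action of $\tG$ on $\tK_v(A,\theta)$.
\item If $g\in G$ and $\tilde g\in\tG$ have the same image in $\overline G$, then $fgf^{-1}$ agrees with the action of $\tilde g$, up to an automorphism acting trivially on $H^2$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofequiv}. The automorphisms acting trivially on $H^2$ form the group $A[2]\times A^\vee[2]$ \cite{MW17}, and Grossi's definition of an induced group allows the same ambiguity. Her statement contains an inclusion $G\subset\Aut(A)\times A^\vee[2]$. This has to be read modulo $\pm1$, as Remark~\ref{rem:sign} shows.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:lattices} contains the facts we need on lattices and the Torelli theorem, and Section~\ref{sec:og} those on moduli spaces of sheaves.

\subsection{Lattices and symplectic manifolds}\label{sec:lattices}

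\subsubsection{Lattices}
Let $N$ be an even lattice. We write $\OO^+(N)$ for the group of isometries preserving the orientation of maximal positive subspaces, $R_x$ for the reflection in $x$, and $\bU$ for the hyperbolic plane. Call $x\in N$ \emph{special} if $x^2=-2$ and $(x,N)=2\Z$. For $e\in N$ isotropic and $a\in e^\perp$, the Eichler transvection
\[
t(e,a)\colon x\longmapsto x-(a,x)e+(e,x)a-\tfrac12a^2(e,x)e
\]
lies in $\SO^+(N)$. It is additive in $a$, and $\gamma t(e,a)\gamma^{-1}=t(\gamma e,\gamma a)$ for every isometry $\gamma$. We use one case of Eichler's criterion.

\begin{lemma}[{\cite[Proposition~3.3(i)]{GHS}}]\label{lem:eichler}
Let $N=\bU^{\oplus2}\oplus N_0$, let $e,f$ be the standard basis of the first plane, and let $\cE(N)$ be the group generated by $t(e,a)$ and $t(f,a)$ for $a\in\langle e,f\rangle^\perp$. Special vectors that are congruent modulo $2N$ lie in the same $\cE(N)$-orbit.
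\end{lemma}

The Beauville--Bogomolov lattice of a manifold of $\OG_6$ type is \cite{Ra}
\[
\bL=\bU^{\oplus3}\oplus\Z\eps\oplus\Z\sigma,\qquad \eps^2=\sigma^2=-2 .
\]
A special vector of $\bL$ has the form $2u+a\eps+b\sigma$ with $u\in\bU^{\oplus3}$ and $a^2+b^2$ odd. So it is congruent to $\eps$ or $\sigma$ modulo $2\bL$, and by Lemma~\ref{lem:eichler} it splits off with complement $\bU^{\oplus3}\oplus[-2]$.

The next lemma and its proof are classical; see Shioda \cite{Sh}.

\begin{lemma}\label{lem:torus}
Identify $H=\bU^{\oplus3}$ with $\bigwedge^2V$, where $V=\Z^4$.
\begin{enumerate}
\item The map $\bigwedge^2$ induces an isomorphism $\SL(V)/\{\pm1\}\cong\SO^+(H)$.
\item Let $\omega\in H_\C$ satisfy $\omega^2=0$ and $(\omega,\bar\omega)>0$. There is a complex torus $A$ with $H^2(A,\Z)=H$ as a lattice and $H^{2,0}(A)=\C\omega$. Every element of $\SO^+(H)$ preserving $\C\omega$ comes from an element of $\Aut(A,0)$, unique up to sign.
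\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel is $\pm1$, and the image lies in $\SO^+(H)$ because $\SL_4(\R)$ is connected. An element of $\SO^+(H)$ preserves each ruling of the Klein quadric, so it is $c\bigwedge^2\phi$ with $c\in\Q$ and $\phi\in\GL(V_\Q)$. The elementary divisors of $\phi$ satisfy $|c|d_id_j=1$ for $i\neq j$, hence are equal. After rescaling, $\phi\in\GL(V)$ and $c=\pm1$. Preservation of the form gives $\det\phi=1$, and $-1\notin\OO^+(H)$ gives $c=1$.

(2) The conditions say that $\C\omega=\bigwedge^2P$ for a plane $P$ with $V_\C=P\oplus\overline P$. Take the torus with $H^1(A,\Z)=V$ and $H^{1,0}(A)=P$. Its cup product has the right sign since $\int_A\omega\wedge\bar\omega>0$. If $\bigwedge^2\phi$ preserves $\C\omega$, then $\phi$ preserves $P$.
\end{proof}

\subsubsection{The Torelli theorem}
Let $X$ be a projective irreducible holomorphic symplectic manifold, with monodromy group $\Mon^2(X)\subset\OO^+(H^2(X,\Z))$. Let $W(X)$ be generated by the reflections in prime divisors of negative square. Let $\mathcal C(X)$ be the convex cone of classes in the positive cone that pair positively with all these divisors. The following is Markman's form of the Torelli theorem of Verbitsky \cite{Ve} and Huybrechts, valid for all deformation types.

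\begin{theorem}[{\cite[Theorems~1.6, 3.1 and 6.18]{Ma11}}]\label{thm:torelli}
Let $X$ and $Y$ be as above.
\begin{enumerate}
\item $W(X)$ is a normal subgroup of the group of monodromy operators preserving the Hodge structure. Its nontrivial elements fix no point of $\mathcal C(X)$.
\item A birational map $f\colon X\dashrightarrow Y$ induces a Hodge isometry $f_*$ which is a parallel transport operator. It carries $W(X)$ to $W(Y)$ and $\mathcal C(X)$ to $\mathcal C(Y)$.
\item A parallel transport operator $H^2(X,\Z)\to H^2(Y,\Z)$ preserving the Hodge structures equals $uf_*$, with $u\in W(Y)$ and $f$ birational. Here $u$ is unique, and $f$ is unique up to automorphisms acting trivially on $H^2$.
\end{enumerate}
\end{theorem}

We also need a standard consequence of Fujiki's relation.

\begin{lemma}\label{lem:meet}
Any two prime divisors on a manifold of $\OG_6$ type meet.
\end{lemma}

\begin{proof}
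Let $x,y\neq0$ be their classes. Differentiating $\int\alpha^6=c(\alpha,\alpha)^3$ twice gives
\[
5\int xy\alpha^4=c(\alpha,\alpha)\bigl((x,y)(\alpha,\alpha)+4(x,\alpha)(y,\alpha)\bigr).
\]
The form $(\alpha,\alpha)$ has rank $8$, while $(x,\alpha)(y,\alpha)$ has rank $1$ or $2$. So the right side is not identically zero, and $xy\neq0$ in $H^4$.
\end{proof}

\subsection{O'Grady's sixfolds}\label{sec:og}
The Mukai lattice of an abelian surface $A$ is $\tH(A,\Z)=H^0\oplus H^2\oplus H^4$, with $(r,l,s)^2=l^2-2rs$ and $\tH^{2,0}=H^{2,0}(A)$. The Mukai vector of a sheaf is $v(F)=\ch(F)$. Let $w=(r,l,s)$ be an algebraic class with $w^2=2$, where $r>0$, or $r=0$ and $l$ is effective. Put $v=2w$.

In all our constructions $r>0$. The ample cone is then divided by a locally finite set of walls into open chambers. The polarizations in a chamber are $v$-generic and define the same semistable sheaves with vector $v$ \cite[\S2.1]{PR13}.

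For $\theta$ generic, let $M_v$ and $M_w$ be the moduli spaces of Gieseker semistable sheaves. The space $M_w$ is nonempty and consists of stable sheaves. The singular locus $\Sigma\subset M_v$ parametrizes the strictly semistable sheaves, which are the extensions of two members of $M_w$. The determinants of a sheaf and of its Fourier--Mukai transform define an isotrivial fibration $a$ from $M_v$ to a torsor under $A\times A^\vee$. The group $A\times A^\vee$, acting by translations and twists, permutes its fibres transitively \cite{Yo,PR23}. Let $K$ be any fibre, and let $\tK=\tK_v(A,\theta)$ be its blow-up along its singular locus $K\cap\Sigma$.

\begin{theorem}\label{thm:facts}
These spaces have the following properties.
\begin{enumerate}
\item $\tK$ is a projective manifold of $\OG_6$ type. Its exceptional divisor is prime, of class $2\sigma$ with $\sigma^2=-2$, and there is a Hodge isometry
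\[
H^2(\tK,\Z)=w^\perp\oplus\Z\sigma .
\]
Let $\mathcal F$ be a quasi-universal family of similitude $m$ over an open set $S\subset K\setminus\Sigma$. The restriction of $x\in w^\perp$ to $S$ is obtained by pairing $x$ with the component of $\ch(\mathcal F)/m$ in $H^2(S,\Q)\otimes\tH(A,\Q)$.
\item When $(A,w,\theta)$ varies over a smooth curve with $\theta$ generic, the spaces $K$ form a locally trivial family and the spaces $\tK$ a smooth family. Any two spaces $K$ are connected by locally trivial deformations.
\item O'Grady's original example contains a prime divisor whose class $b$ satisfies $b^2=-4$, $(b,\sigma)=2$ and $(b,H^2(\tK,\Z))=2\Z$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorems~1.6, 1.7 and \S3]{PR13} and \cite[Theorem~3.4]{PR14}. For (2) see \cite[\S2]{PR13} and \cite[Theorem~1.7]{PR23}. The divisor in (3) is the divisor of non-locally free sheaves \cite{OG}, and its class is given by \cite[Theorem~3.5.1]{Ra}. Parallel transport in the families of (2) preserves $\sigma$. When the surface varies, it also commutes with the identification in (1), since the formula there applies to a relative quasi-universal family.

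\section{Autoequivalences and monodromy}\label{sec:mon}

In Section~\ref{sec:auto} we give a criterion for an autoequivalence of $D^b(A)$ to act on $\tK$, together with one example. In Section~\ref{sec:mongroup} we deduce the monodromy group.

\subsection{Birational maps induced by autoequivalences}\label{sec:auto}
We write $\Phi^H$ for the isometry of $\tH(A,\Z)$ induced by an autoequivalence $\Phi$.

\begin{proposition}\label{prop:key}
Let $r>0$, let $\theta$ lie in a chamber, and let $\Phi$ be an autoequivalence of $D^b(A)$ that permutes the sheaves in $M_w$. For every fibre $K$ of $a$, the rule $F\mapsto\Phi(F)$ defines a birational map $f\colon\tK\dashrightarrow\tK'$, where $K'$ is again a fibre. It is an isomorphism near the exceptional divisors, and $f_*=\Phi^H\oplus\id$ on $w^\perp\oplus\Z\sigma$.
\end{proposition}

\begin{proof}
For a semistable sheaf $F$ with vector $v$, the condition that $\Phi(F)$ be a semistable sheaf is open in flat families. It holds for extensions of two members of $M_w$. Since $M_v$ is a good quotient, the sheaves for which it fails form a closed subset of $M_v$ disjoint from $\Sigma$. Let $M^\circ$ be the complement. Then $\Phi$ maps $M^\circ$ isomorphically onto the open set defined in the same way by $\Phi^{-1}$.

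The rational map $a\circ\Phi$ is constant on $\tK$, because $\tK$ is simply connected. The same holds for $\Phi^{-1}$. So $\Phi$ identifies $K\cap M^\circ$ with an open subset of a fibre $K'$, and both open sets contain the singular loci. Blowing up gives $f$. The closed sets removed from $\tK$ and $\tK'$ miss the exceptional divisors, so by Lemma~\ref{lem:meet} they contain no divisor. In particular $f_*\sigma=\sigma$.

The functor $\Phi$ takes a quasi-universal family over $S=(K\cap M^\circ)\setminus\Sigma$ to one over $f(S)$. By Grothendieck--Riemann--Roch it acts on the Chern character through the factor $H^*(A,\Q)$. As $\Phi^H$ is an isometry, Theorem~\ref{thm:facts}(1) shows that $x$ and $f^*\Phi^H(x)$ have the same restriction to $S$, for all $x\in w^\perp$. The only divisor in $\tK\setminus S$ is the exceptional one, so these classes differ by a multiple of $\sigma$. Both are orthogonal to $\sigma$, so they are equal.
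\end{proof}

For the rest of this section let
\[
E=\C/\Z[i],\qquad A=E\times E,\qquad w=(1,0,-1),\qquad \eps=(1,0,1).
\]
Let $c$ and $c'$ be the classes of $C=E\times\{o\}$ and $\{o\}\times E$, where $o$ is the origin of $E$. For every polarization, $M_w$ is the orbit under $A\times A^\vee$ of the ideal sheaf $I$ of the origin $p\in A$.

\begin{lemma}\label{lem:phi}
There is an autoequivalence $\Phi$ of $D^b(A)$ that permutes $M_w$ and satisfies $\Phi^H(\eps)=2c-\eps$.
\end{lemma}

\begin{proof}
Mukai's transform $\mathsf S$ on $E$ sends $\cO_E$ to $\cO_o[-1]$ and $\cO_o$ to $\cO_E$, and it exchanges translations with twists by $\Pic^0(E)$ \cite{Mu81}. Put $\rho(F)=\mathsf S(F)\otimes\cO_E(-o)[1]$. Then
\[
\rho(\cO_E)=\cO_o,\qquad \rho(\cO_o)=\cO_E(-o)[1],\qquad \rho(\cO_E(-o))=\cO_E,
\]
where the last equality follows by applying $\rho$ to the triangle $\cO_E(-o)\to\cO_E\to\cO_o$. Hence $\Phi=\rho^{-1}\boxtimes\rho$ satisfies
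\[
\Phi(\cO_A)=\cO_C(-p),\qquad \Phi(\cO_p)=\cO_A(-C)[1].
\]
Apply $\Phi$ to the triangle $I\to\cO_A\to\cO_p$. Since $\Hom(\cO_A,\cO_p)=\C$, we find that $\Phi(I)$ is the unique nonsplit extension of $\cO_C(-p)$ by $\cO_A(-C)$. The sequence
\[
0\longrightarrow\cO_A(-C)\longrightarrow I\longrightarrow\cO_C(-p)\longrightarrow0
\]
does not split, as $I$ is torsion free. So $\Phi(I)\cong I$. By construction $\Phi$ normalizes $A\times A^\vee$, so it permutes $M_w$. Finally $\eps=v(\cO_A)+v(\cO_p)$ goes to $(0,c,-1)-(1,-c,0)=2c-\eps$.
\end{proof}

\subsection{The monodromy group}\label{sec:mongroup}
The following statement is due to Mongardi--Rapagnetta \cite[Theorem~1.4]{MR}.

\begin{theorem}\label{thm:mon}
If $X$ is of $\OG_6$ type, then $\Mon^2(X)=\OO^+(H^2(X,\Z))$.
\end{theorem}

\begin{proof}
The statement is deformation invariant. Take $A$ and $w$ as above, fix a chamber, and let $K$ be the fibre on which both determinants are trivial. Put $\Gamma=\Mon^2(\tK)$ and $H=H^2(A,\Z)$. Then $w^\perp=H\oplus\Z\eps$ and $\bL=H^2(\tK,\Z)=H\oplus\Z\eps\oplus\Z\sigma$. We extend isometries of a summand by the identity.

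\emph{Step 1: $\SO^+(H)\subset\Gamma$.}
View classes in $\NS(A)$ as alternating forms on $T=H_1(A,\Z)=\Z[i]^2$, and let $h$ be an integral class in the chamber. Siegel space is connected. So every element of $\Sp(T,h)$ is realized by a path between two copies of $(A,h)$ in a fine moduli space of polarized abelian surfaces with level structure. We may choose the path to avoid the divisor where $h$ lies on a wall, and to run piecewise along smooth algebraic curves. By Theorem~\ref{thm:facts}, $\Sp(T,h)$ acts on $\bL$ through $\Gamma$.

For $u\in T$ and $D\in\NS(A)$ put $\tau_{u,D}(x)=x+D(x,u)u$. This is additive in $D$, and $\tau_{u,h}\in\Sp(T,h)$. The integral classes in an open cone generate $\NS(A)$, so every $\tau_{u,D}$ acts through $\Gamma$.

The group $\NS(A)$ consists of the imaginary parts of the hermitian forms with entries in $\Z[i]$. For $u=(1,0)$, the linear forms $D(\cdot,u)$ are therefore $\operatorname{Im}(mx_1+nx_2)$ with $m\in\Z$ and $n\in\Z[i]$. These are all the integral linear forms vanishing on $u$. By symmetry the same holds for $u=(i,0),(0,1),(0,i)$. So the $\tau_{u,D}$ include all elementary matrices and generate $\SL(T)$. Now apply Lemma~\ref{lem:torus}(1).

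\emph{Step 2: $\cE(w^\perp)\subset\Gamma$.}
Here $\cE$ is formed using a hyperbolic pair $e,f\in H$ orthogonal to $c$ and $c'$. Take $\Phi$ from Lemma~\ref{lem:phi}. After composing it with an element of $A\times A^\vee$, we may assume $K'=K$ in Proposition~\ref{prop:key}. Then $\varphi=\Phi^H\oplus\id$ lies in $\Gamma$, by Theorem~\ref{thm:torelli}(2). Conjugating Step 1 gives $\SO^+(\varphi H)\subset\Gamma$. The lattice $\varphi H$ is the orthogonal complement of $2c-\eps$ in $w^\perp$, so it contains $e$, $f$ and $c'-\eps$. Hence
\[
t(e,\eps)=t(e,c')\,t(e,c'-\eps)^{-1}\in\Gamma,
\]
and likewise $t(f,\eps)\in\Gamma$. Together with Step 1 this gives all generators of $\cE(w^\perp)$.

\emph{Step 3: reflections.}
By Theorems~\ref{thm:torelli}(1) and \ref{thm:facts}, $\Gamma$ contains $R_\sigma$ and $R_b$, for some $b\in\bL$ with $b^2=-4$, $(b,\sigma)=2$ and $(b,\bL)=2\Z$. The vector $b+\sigma$ is special and lies in $w^\perp$. By Step 2 and Lemma~\ref{lem:eichler} we may assume $b+\sigma=\eps$. Then $R_b$ fixes $H$ and exchanges $\eps$ with $\sigma$. Conjugating by it gives $R_\eps\in\Gamma$ and $\cE(\bL)\subset\Gamma$.

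Choose $\tau\in\cE(w^\perp)$ with $\tau(\eps)=-\eps$. Then $R_\eps\tau\in\Gamma$ is an element of $\OO^+(H)$ of determinant $-1$. So $\OO^+(H)\subset\Gamma$.

\emph{Step 4: conclusion.}
Let $\gamma\in\OO^+(\bL)$. The special vector $\gamma\sigma$ is congruent to $\sigma$ or $\eps$ modulo $2\bL$. Multiplying $\gamma$ by $R_b$ if necessary, and by an element of $\cE(\bL)$, we may assume $\gamma\sigma=\sigma$. Multiplying by an element of $\cE(w^\perp)$, we may also assume $\gamma\eps=\eps$. Then $\gamma\in\OO^+(H)\subset\Gamma$.
\end{proof}

\section{Moduli spaces and induced groups}\label{sec:induced}

In this section we state the numerical conditions and prove Theorems~\ref{thm:main} and \ref{thm:equiv}. The abelian surface is obtained by splitting off a hyperbolic plane, as in \cite{MW15,Gr}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
Let $X$ be of $\OG_6$ type and let $\sigma\in\NS(X)$ be special in $H^2(X,\Z)$. Adjoin to $\sigma^\perp\cong\bU^{\oplus3}\oplus[-2]$ an orthogonal vector $w$ of square $2$ and type $(1,1)$. The lattice $\sigma^\perp\oplus\Z w$ has a unique even unimodular overlattice $\Lambda\cong\bU^{\oplus4}$. The inclusion $\sigma^\perp\subset\Lambda$ is the Hodge embedding of \cite{Gr}. By uniqueness, every isometry of $\sigma^\perp$ extends to an isometry of $\Lambda$ fixing $w$. We write $\Lambda^{1,1}$ for the lattice of integral classes of type $(1,1)$.

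\begin{definition}[Grossi]\label{def:num}
The manifold $X$ is a \emph{numerical moduli space} if it is projective and, for some such $\sigma$, the lattice $\Lambda^{1,1}$ contains a copy of $\bU$. A finite group $G\subset\Bir(X)$ is \emph{numerically induced} if moreover $\sigma$ and $\bU$ can be chosen pointwise fixed by $G$, and $G$ acts on $H^2(X,\Z)$ with determinant $1$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is birational to $\tK_v(A,\theta)$. Being K\"ahler and Moishezon, $X$ is projective. Theorem~\ref{thm:facts}(1) gives a special class $\sigma$ with $\Lambda=\tH(A,\Z)$, and $H^0\oplus H^4$ is the required plane.

Conversely, let $e,f$ be the standard basis of $\bU\subset\Lambda^{1,1}$. If both are orthogonal to $w$, replace $f$ by $f+w-e$. After exchanging $e$ and $f$ and changing both signs if necessary, we have $(w,f)>0$. The lattice $H=\langle e,f\rangle^\perp$ is even and unimodular of signature $(3,3)$, and $H_\C$ contains $H^{2,0}(X)$. By Lemma~\ref{lem:torus}, $H=H^2(A,\Z)$ for a complex torus $A$. Setting $e=(1,0,0)$ and $f=(0,0,-1)$ gives a Hodge isometry $\Lambda=\tH(A,\Z)$, under which $w$ has rank $r=(w,f)>0$.

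The class $w$ and the projection to $\sigma^\perp$ of an ample class span a positive plane in $\Lambda^{1,1}=\bU\oplus\NS(A)$. So $\NS(A)$ contains a class of positive square, and $A$ is projective. Choose $\theta$ in any chamber for $v=2w$. Theorem~\ref{thm:facts}(1) gives a Hodge isometry
\[
\psi\colon H^2(X,\Z)=\sigma^\perp\oplus\Z\sigma\longrightarrow w^\perp\oplus\Z\sigma=H^2(\tK_v(A,\theta),\Z).
\]
The two manifolds are deformation equivalent, and $\OO(\bL)=\{\pm1\}\times\OO^+(\bL)$. By Theorem~\ref{thm:mon}, after a change of sign $\psi$ is a parallel transport operator. Theorem~\ref{thm:torelli}(3) gives the birational map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}\label{sec:proofequiv}
Let $G$ be numerically induced, and carry out the construction above with $\sigma$, $e$ and $f$ fixed by $G$. The modification of $f$ keeps this property. The group $G$ acts on $H^2(X,\Z)$ through $\SO^+$ and fixes $\sigma$, $w$, $e$ and $f$. So it acts on $H$ by Hodge isometries in $\SO^+(H)$, and its image there is $\overline G$. Lemma~\ref{lem:torus} gives a group $\tG\subset\Aut(A,0)$ with $\tG/\{\pm1\}=\overline G$, whose action on $\tH(A,\Z)=\Lambda$ by push-forward is the given one. It fixes $w=(r,l,s)$.

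An invariant polarization may lie on a wall. By Proposition~\ref{prop:key}, it will be enough to find a generic polarization for which $M_w$ is invariant. Put
\[
\Delta=\{\delta\in\Lambda^{1,1} : (\delta,w)=0,\ \delta^2=-2,\ \delta\equiv w \bmod 2\Lambda\}.
\]

\begin{lemma}\label{lem:noflip}
If $\delta\in\Delta$ and $g\in G$, then $g\delta\neq-\delta$.
\end{lemma}

\begin{proof}
The class $\delta$ is special in $H^2(X,\Z)$ and orthogonal to $\sigma$. So $R_{\delta-\sigma}$ is an integral Hodge isometry exchanging $\delta$ and $\sigma$. It is a monodromy operator by Theorem~\ref{thm:mon}. Since $R_\sigma\in W(\tK)$, Theorem~\ref{thm:torelli} applied to $\psi$ gives $R_\sigma\in W(X)$, and normality gives $R_\delta\in W(X)$. The sum $\kappa$ of the $G$-translates of an ample class is an invariant point of $\mathcal C(X)$. If $g\delta=-\delta$, then $(\kappa,\delta)=0$ and $R_\delta$ fixes $\kappa$, contradicting Theorem~\ref{thm:torelli}(1).
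\end{proof}

\begin{lemma}\label{lem:theta}
There is a polarization $\theta$ in a chamber such that $\tG$ permutes the sheaves in $M_w$.
\end{lemma}

\begin{proof}
For $\alpha\in\NS(A)_\R$ put $\hat\alpha=(0,\alpha,\alpha\cdot l/r)$. This is an equivariant isometric embedding into the real span of the lattice $\Lambda^{1,1}\cap w^\perp$, which has exactly one positive direction. The hyperplanes $\delta^\perp$, for $\delta\in\Delta$, are locally finite in its positive cone. Let $h$ be a $\tG$-invariant ample class. Choose a convex neighbourhood $\Omega$ of $h$ whose image meets only those hyperplanes that contain $\hat h$. Choose a rational class $\theta$ in a chamber, so close to $h$ that $\tG\theta\subset\Omega$.

It suffices to show that every $F\in M_w$ is $g\theta$-semistable for every $g\in\tG$. Suppose not. Let $F_1\subset F$ be the maximal destabilizing subsheaf for $g\theta$, and put $F_2=F/F_1$. Both are torsion free, and $\Hom(F_1,F_2)=0=\Ext^2(F_2,F_1)$. The spectral sequence of the filtration then gives Mukai's inequality \cite[\S2]{Mu87}
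\[
\ext^1(F_1,F_1)+\ext^1(F_2,F_2)\le\ext^1(F,F)=w^2+2=4 .
\]
Each term on the left is at least $h^1(\cO_A)=2$, by the trace map. So both equal $2$. The same inequality applied to $F_2$ shows that $F_2$ is $g\theta$-semistable. Put $v_i=v(F_i)$. Then $v_i^2=2-2\hom(F_i,F_i)\le0$, while $v_i^2\geq0$ by Bogomolov's inequality. Thus $v_1^2=v_2^2=0$ and $(v_1,v_2)=1$, so
\[
\delta=v_1-v_2=2v_1-w\in\Delta .
\]

In terms of slopes, $(\delta,\hat\alpha)=2\operatorname{rk}(F_1)\bigl(\mu_\alpha(F_1)-\mu_\alpha(F)\bigr)$. This is at most $0$ for $\alpha=\theta$ and at least $0$ for $\alpha=g\theta$. Hence $(\delta,\hat h)=0$, by the choice of $\Omega$. Since $g\delta\equiv w\equiv\delta$ modulo $2\Lambda$, both vectors $(\delta\pm g\delta)/2$ lie in the even negative definite lattice $\Lambda^{1,1}\cap\langle w,\hat h\rangle^\perp$. Their squares add up to $-2$, so one of them is zero. By Lemma~\ref{lem:noflip}, $g\delta=\delta$.

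So $g$ fixes $v_1$ as well as $w$. The Hilbert polynomials of $F_1$ and $F$ are then the same for $\theta$ as for $g\theta$. This contradicts the $\theta$-stability of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Take $\theta$ from Lemma~\ref{lem:theta}. Both determinants defining $a$ are multiplicative on direct sums and commute with $(-1)^*$, which is inversion on $\Pic^0$. Hence the sheaves $F\oplus(-1)^*F$, for $F\in M_w$, all lie in one fibre $K$. The group $\tG$ permutes them. By Proposition~\ref{prop:key}, each $\tilde g\in\tG$ therefore acts birationally on $\tK$ by push-forward of sheaves. Its action $\tilde g_*$ on cohomology fixes $\sigma$ and is the given one on $w^\perp$. This proves (1).

If $g\in G$ and $\tilde g$ have the same image in $\overline G$, then $\psi g_*=\tilde g_*\psi$. Write $\psi=uf_*$ as in Theorem~\ref{thm:torelli}(3). Then
\[
u\,(fg)_*=(\tilde g_*u\tilde g_*^{-1})\,(\tilde gf)_*,\qquad \tilde g_*u\tilde g_*^{-1}\in W(\tK).
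\]
The uniqueness in Theorem~\ref{thm:torelli}(3) gives (2).
\end{proof}

\begin{remark}\label{rem:sign}
The extension by $\pm1$ cannot be avoided. Let $A=E\times E$, $w=(1,0,-1)$ and $j(x,y)=(y,-x)$. By Proposition~\ref{prop:key}, $j$ induces a symplectic birational map of $\tK$ that is nontrivial on $H^2$. Its square is induced by $-1$, so it is trivial on $H^2$ and fixes $K\cap\Sigma=(A\times A^\vee)/\pm1$ pointwise. By \cite{MW17} this square lies in $A[2]\times A^\vee[2]$, which acts faithfully on $K\cap\Sigma$. So it is the identity, and we obtain a numerically induced group of order $2$. This group is not induced by an involution of an abelian surface, because a symplectic involution has linear part $\pm1$ and acts trivially on $H^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FGG} C.~Felisetti, F.~Giovenzana and A.~Grossi, \emph{O'Grady tenfolds as moduli spaces of sheaves}, Forum Math. Sigma \textbf{12} (2024); arXiv:2303.07017.

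\bibitem{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.

\bibitem{Gr} A.~Grossi, \emph{Induced birational transformations on O'Grady's sixfolds}, arXiv:1912.03305.

\bibitem{LS} M.~Lehn and C.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006), 753--770.

\bibitem{Ma08} E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008), 29--99.

\bibitem{Ma11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8} (2011), 257--322.

\bibitem{MZ} C.~Meachan and Z.~Zhang, \emph{Birational geometry of singular moduli spaces of O'Grady type}, Adv. Math. \textbf{296} (2016), 210--267.

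\bibitem{MR} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021), 31--68.

\bibitem{MW15} G.~Mongardi and M.~Wandel, \emph{Induced automorphisms on irreducible symplectic manifolds}, J. Lond. Math. Soc. \textbf{92} (2015), 123--143.

\bibitem{MW17} G.~Mongardi and M.~Wandel, \emph{Automorphisms of O'Grady's manifolds acting trivially on cohomology}, Algebr. Geom. \textbf{4} (2017), 104--119.

\bibitem{Mu81} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Mu87} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces. I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 341--413.

\bibitem{OG} K.~G.~O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. \textbf{12} (2003), 435--505.

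\bibitem{PR13} A.~Perego and A.~Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. \textbf{678} (2013), 1--34.

\bibitem{PR14} A.~Perego and A.~Rapagnetta, \emph{Factoriality properties of moduli spaces of sheaves on abelian and K3 surfaces}, Int. Math. Res. Not. (2014), 643--680.

\bibitem{PR23} A.~Perego and A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. \textbf{10} (2023); arXiv:1802.01182.

\bibitem{Ra} A.~Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. \textbf{256} (2007), 1--34.

\bibitem{Sh} T.~Shioda, \emph{The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 47--59.

\bibitem{Ve} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986.

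\bibitem{Yo} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}
\end{document}
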